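\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\pD}[1]{{}^p\!D^{\geq #1}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\sym}{\operatorname{Sym}}

\begin{document}

\title[Higher Lefschetz property]{The Lefschetz property for higher homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $X^0\subset \p^n$ be a nonempty Zariski open subset and $\Pi$ a general
$k$-plane. By a theorem of Zariski and Hamm--L\^e \cite{HL, GM},
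$$
\pi_i(\Pi\cap X^0)\to \pi_i(X^0)\qtq{is bijective for $i<k$ and onto for $i=k$.}
$$
Koll\'ar \cite{K00, K03, K14} extended the case $k=1$ to many families of curves
on other varieties, including families whose normal bundles are not ample.
This note gives such an extension for all homotopy groups. We prove a general
criterion for families of any dimension. We also show that the Zariski--Hamm--L\^e
theorem holds for the linear spaces on every smooth complete intersection of low degree.

The Lefschetz theorems of \cite{Som, Oko} and \cite[\S 9]{FL} also concern higher
homotopy or homology groups. They rest on ampleness, and lose degrees when it fails.
We work over $\C$ except in the last subsection.

\begin{defn}\label{lef.defn}
A continuous map is {\it $j$-connected} if it is bijective on $\pi_i$ for $i<j$
and onto on $\pi_j$. Consider a family
$$
M\stackrel{p}{\leftarrow} C_M\stackrel{u}{\to} X
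$$
with $M$ and $X$ irreducible. Set $C_m:=p^{-1}(m)$ and $M_x:=u^{-1}(x)$.
For an open $X^0\subset X$ set $C_M^0:=u^{-1}(X^0)$ and $C_m^0:=C_m\cap C_M^0$.
The family has the {\it $j$-Lefschetz property} if the following holds.
\begin{enumerate}
\item[] Given a dense Zariski open $X^0\subset X$, the map $C^0_m\to X^0$ is
$j$-connected for all $m$ in a dense Zariski open subset of $M$.
\end{enumerate}
For $j=1$ this is the Lefschetz property of \cite{K14}.
\end{defn}

We begin with the concrete case. Koll\'ar proves in \cite{K14} that the lines on a smooth
hypersurface of degree $d$ in $\p^n$, $n\geq 3$, have the 1-Lefschetz property
iff $d\leq n-2$. Call a $k$-plane $\Pi\subset X$ {\it regular} if
$H^1\bigl(\Pi, N_{\Pi/X}(-1)\bigr)=0$. A line is regular iff it is free.

\begin{thm}\label{planes.thm}
Let $X\subset \p^n$ be a smooth complete intersection of multidegree
$(d_1,\dots,d_c)$, and let $k\geq 1$. Assume that
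$$
\delta_k(X):=n-k-\sum_{a=1}^c\binom{d_a+k-1}{k}\ \geq\ 1.
$$
Then the regular $k$-planes on $X$ form a nonempty irreducible family,
which has the $k$-Lefschetz property.
\end{thm}

For instance, let $X$ be a smooth hypersurface of degree $d$ with
$n\geq \binom{d+1}{2}+3$. Then the fundamental group of any open subset of $X$
is that of its intersection with a general plane in $X$.
The normal bundles in Theorem \ref{planes.thm} are not ample unless $X$ is linear.
Viewing $\Pi$ as a linear section of $X$ gives only $(k-c)$-connectedness.

Two kinds of obstruction have to be taken into account in a general criterion.

\begin{exmp}\label{exmps}
(\ref{exmps}.1) Suppose that $p$ and $u$ are fiber bundles. Then the maps
$$
C_m\to X,\qquad C_M\to M\times X,\qquad M_x\to M
$$
have the same homotopy fiber. So the $j$-Lefschetz property fails, already
for $X^0=X$, unless $M_x\to M$ is $j$-connected.

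(\ref{exmps}.2) Let $X=(x_0y_0+\cdots+x_ky_k=0)\subset \p^{2k+1}$ and
$P=(x_0=\cdots=x_k=0)$. Of the two families of $k$-planes on $X$, let $M$ be the one
whose general member $\Pi$ meets $P$ in a point. Here $p$ and $u$ are fiber bundles
and $\Pi\to X$ is $(2k-1)$-connected, so (\ref{exmps}.1) gives no obstruction for $j=k$.

The projection $X\setminus P\to \p^k$ is a bundle of affine spaces, and it makes
$\Pi\setminus P$ a line bundle over a hyperplane. Let $X^0$ be the preimage of
$(\C^*)^k$. Then $H^k(X^0,\Z)\neq 0$ but $H^k(\Pi\cap X^0,\Z)=0$.
Thus the $k$-Lefschetz property fails. Since $\delta_k(X)=0$, the bound in
Theorem \ref{planes.thm} is sharp for quadrics, for every $k$.

The cause is an excess of tangencies. If $D\subset X$ is the preimage of a
hypersurface of $\p^k$ and $\Pi$ is tangent to $D$, then it is tangent along a line.
\end{exmp}

Our main result says that ruling out these two phenomena is enough.

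\begin{thm}\label{main.thm}
Let $M\stackrel{p}{\leftarrow} C_M\stackrel{u}{\to} X$ be a family where $M$ and $X$ are
smooth and irreducible, $p$ is projective and $u$ is smooth. Fix $j\geq 1$ and assume that
\begin{enumerate}
\item $M_x\to M$ is $j$-connected for every $x\in X$, and
\item for every smooth, locally closed subvariety $D\subset X$, including $D=X$,
the critical locus $\Sigma(D)$ of $p:u^{-1}(D)\to M$ has codimension $>j$ in $C_M$.
\end{enumerate}
Then the family has the $j$-Lefschetz property.
\end{thm}

The map $p$ need not be flat, and $X$ and $M$ need not be proper.

\begin{say}[Checking the second assumption]\label{pointwise}
Although (\ref{main.thm}.2) involves all subvarieties of $X$, it can be checked one
point at a time. For $x\in X$ and $\xi\in T^*_xX$, let $T(x,\xi)\subset M_x$ be the set
of points at which $u^*\xi=p^*\theta$ for some nonzero covector $\theta$ of $M$.
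Then (\ref{main.thm}.2) holds provided that, for all $x$ and $\xi$,
$$
\operatorname{codim}\bigl(T(x,\xi), M_x\bigr)\ \geq\
\begin{cases} j & \mbox{if $\xi\neq 0$,}\\ j+1 & \mbox{if $\xi=0$.}\end{cases}
\eqno{(\ref{pointwise}.1)}
$$
Indeed, $\Sigma(D)$ is the union of the $T(x,\xi)$ with $x\in D$ and $\xi$ conormal to $D$.
The pairs $(x,\xi)$ with $\xi\neq 0$, taken up to scalars, depend on at most $\dim X-1$ parameters.

In (\ref{exmps}.2) the set $T(x,\xi)$ is either empty or consists of the members of $M$
containing a given line through $x$. The latter has codimension $k-1$ in $M_x$,
so every $\Sigma(D)$ has codimension $\geq k$.
Hence ``$>j$'' cannot be replaced by ``$\geq j$'' in (\ref{main.thm}.2).
\end{say}

As an application, let $E$ be a vector bundle on a smooth projective variety $X$,
generated by a vector space $V$ of sections. Let $V_x\subset V$ be the sections that
vanish at $x$. For $\eta\in E_x^*$ let $r(\eta)$ be the rank of the linear map
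$$
V_x\to T^*_xX,\qquad s\mapsto \eta\circ ds(x).
$$

\begin{cor}\label{bundle.cor}
Let $j\geq 1$. Assume that, for every $x\in X$ and every $r$, the set
$\{\eta\in E_x^*\setminus\{0\}: r(\eta)=r\}$ is empty or has dimension $\leq r-j$.
Then the zero sets of the sections $s\in V$ have the $j$-Lefschetz property.
\end{cor}

Proof. Take $M=V$ and $C_M=\{(s,x):s(x)=0\}$. Then $u$ is a vector bundle
and $M_x=V_x$, so (\ref{main.thm}.1) holds. The conormal space of $C_M\subset V\times X$
at $(s,x)$ consists of the pairs $\bigl(\eta\circ \operatorname{ev}_x,\ \eta\circ ds(x)\bigr)$. Thus
$$
T(x,\xi)=\{s\in V_x:\ \eta\circ ds(x)=\xi \mbox{ for some } \eta\neq 0\}.
$$
For fixed $\eta$ the equation has no solution or imposes $r(\eta)$ conditions on $s$.
So the codimension is $\geq j$. If $\xi=0$ then only the line spanned by $\eta$
matters, and it is $\geq j+1$. \qed
\medskip

For $E=\cO_X(1)^{\oplus e}$ we recover the classical value $j=\dim X-e$.
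In general, covectors $\eta$ of low rank do no harm if there are few of them.

\begin{exmp}
Let $X$ be the Grassmannian of $k$-planes in $\p^n$, $S$ the tautological subbundle and
$E=\sym^dS^*$. The zero sets are the Fano schemes of hypersurfaces.
If $\eta\in \sym^dS_x$ has $\lambda+1$ essential variables then $r(\eta)=(\lambda+1)(n-k)$.
Such $\eta$ depend on at most $(\lambda+1)(k-\lambda)+\binom{d+\lambda}{\lambda}$ parameters.
So Corollary \ref{bundle.cor} applies with
$$
j=\min_{0\leq \lambda\leq k}\Bigl[(\lambda+1)(n-2k+\lambda)-\tbinom{d+\lambda}{\lambda}\Bigr],
$$
whenever this is positive. For $X^0=X$, Debarre and Manivel \cite{DM} proved a result of this
kind in rational cohomology, and one for homotopy groups when $n$ is much larger.
\end{exmp}

\begin{rem}
Theorem \ref{main.thm} gives sufficient conditions, not a characterization.
For curves it does not replace the results of \cite{K14}, where $p$ need not be proper.
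I do not know the optimal bound in Theorem \ref{planes.thm} for hypersurfaces
with $d\geq 3$ and $k\geq 2$. The suggestions of \cite{K14} about conics and cubics
on complete intersections of index 2 and 1 are not settled here.
\end{rem}

Both theorems are proved first for cohomology with arbitrary local coefficients,
and then for $\pi_1$. For Theorem \ref{main.thm} we study $C^0_M\to M\times X^0$
through its two projections. This is modeled on Nori's exact sequence \cite[1.5]{Nori}
and on the topological Radon transform \cite{Bry}. The step on $\pi_1$ is close to \cite{Shi}.

Theorem \ref{planes.thm} needs a separate argument, since we have no control of the planes
through special points of $X$. It uses iterated cones of lines and Artin vanishing,
in the spirit of \cite[3.3]{Bei}. Linear spaces on complete intersections of
low degree were used in \cite{ELV} to study Chow groups.

\subsection*{Local coefficients}{\ }

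Local systems are locally constant sheaves of abelian groups, not necessarily of finite rank.

\begin{lem}\label{hur.lem}
Let $A\to B$ be a map of CW complexes with $B$ connected, and let $j\geq 1$.
Assume that $H^i(B,A;L)=0$ for all $i\leq j$ and all local systems $L$ on $B$.
Then $A\to B$ is 1-connected. If $j\geq 2$ and the kernel $K$ of
$\pi_1(A)\to \pi_1(B)$ is solvable, then $A\to B$ is $j$-connected.
\end{lem}

Proof. Let $\tilde B$ be the universal cover and $\tilde A$ its pull-back to $A$.
Taking for $L$ the direct image of the constant sheaf $\Q/\Z$ on $\tilde B$, we get
$H_i(\tilde B,\tilde A;\Z)=0$ for $i\leq j$. So $\tilde A$ is connected, which is the
first claim. If $j\geq 2$ then $K=\pi_1(\tilde A)$ is perfect. A perfect solvable group is
trivial, and the Hurewicz theorem gives the second claim. \qed

\begin{lem}\label{subm.lem}
Let $q_1:E_1\to B$ and $q_2:E_2\to B$ be surjective submersions of complex manifolds, with $B$ connected.
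\begin{enumerate}
\item If $E_1\to E_2$ is a map over $B$ that is $j$-connected on each fiber, then
$H^i(E_2,E_1;q_2^*L)=0$ for $i\leq j$ and every local system $L$ on $B$.
\item If the fibers of $q_1$ are connected and simply connected, then $\pi_1(E_1)\cong\pi_1(B)$.
\end{enumerate}
\end{lem}

Proof. For a submersion $q:E\to B$, Verdier duality gives
$R\Gamma(E,q^*L)=R\mathrm{Hom}(Rq_!q^!\Z,L)$, and the stalks of $Rq_!q^!\Z$ compute the homology
of the fibers. So the cone of $Rq_{1!}q_1^!\Z\to Rq_{2!}q_2^!\Z$ lies in degrees $<-j$.
This implies (1).

For (2), take a covering space of $E_1$ and a local section $\sigma$ of $q_1$ over a ball $U$.
A sheet over $\sigma(U)$ extends uniquely along each fiber of $q_1$. The extension is
continuous, since a path in one fiber can be moved to nearby fibers.
Hence every covering space of $E_1$ descends uniquely to $B$. \qed

\begin{say}[Perverse estimates]\label{perv}
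We use bounded complexes whose cohomology sheaves $\cH^i$ are locally constant along an algebraic
Whitney stratification. No finiteness is required of the stalks. Write $F\in \pD{a}(Y)$ if
$\cH^i(i_S^!F)=0$ for $i<a-\dim S$ and every stratum $i_S:S\to Y$.
This condition is preserved by $i^!$ for every locally closed embedding $i$.
If $Y$ is smooth and irreducible, $\iota:Y^0\to Y$ is an open embedding and $L$ is a local system,
then $R\iota_*L\in \pD{\dim Y}(Y)$.

Let $F\in \pD{a}(Y)$. The following facts are standard; see \cite[Chap.~6]{Sch} and
\cite[Chap.~X]{KS}, where such complexes are called weakly constructible.
\begin{enumerate}
\item If the support of $F$ has dimension $\leq s$, then $\cH^i(F)=0$ for $i<a-s$.
\item If $Z\subset Y$ is locally defined by $e$ equations, then $F|_Z\in\pD{a-e}(Z)$.
\item If $f:Y\to Y'$ is affine, then $Rf_!F\in \pD{a}(Y')$. By Mayer--Vietoris,
if $Y$ is a union of $e$ affine open sets, then $H^i_c(Y,F)=0$ for $i\leq a-e$.
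\item For a function $t$ on $Y$, let $\psi_tF$ be the nearby cycles and $\phi_tF$ the cone of
$F|_{(t=0)}\to \psi_tF$. Then $\phi_tF\in \pD{a-1}$.
\end{enumerate}
\end{say}

\subsection*{Proof of Theorem \ref{main.thm}}{\ }

By (\ref{main.thm}.1) the fibers of $u$ are nonempty and connected, so $C_M$ is smooth and
irreducible. Set $k:=\dim C_M-\dim M$.

Fix $X^0$ and a Whitney stratification of $X$ with open stratum $X^0$. Since $u$ is smooth,
it pulls back to a Whitney stratification of $C_M$. Let $\Sigma\subset C_M$ be the
union of the $\Sigma(D)$ over all strata $D$. It is closed of codimension $>j$.
By Thom's isotopy lemma, $p$ is locally a stratified product near every point outside $\Sigma$.

Fix a local system $L$ on $X^0$ and let $\iota: C^0_M\to C_M$ be the inclusion. Set
$G:=R\iota_*u^*L\in\pD{\dim C_M}(C_M)$. Let $A$ be the complex on $M$ defined by the triangle
$$
R\Gamma(X^0,L)_M\to Rp_*G\to A,
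$$
whose first term is constant. Let $M^0\subset M$ be a dense open set, independent of $L$, over which
$C^0_M$ is a fiber bundle. Then
$$
\cH^i(A)_m=H^{i+1}(X^0,C^0_m;L)\qtq{for} m\in M^0.
$$

\begin{prop}\label{locconst.prop}
Let $i<j$ and assume that $\cH^b(A)=0$ for all $b<i$. Then $\cH^i(A)$ is a local system on all of $M$.
\end{prop}

Proof. Choose a Whitney stratification of $M$ adapted to $A$, such that
$\dim(\Sigma\cap C_m)$ is constant on each stratum. Let $S$ be a stratum of codimension $e\geq 1$.
Pick $m\in S$ and a smooth $e$-dimensional slice $N\subset M$, transversal to $S$ at $m$.
Since $\dim\Sigma\leq \dim C_M-j-1$,
$$
\dim (\Sigma\cap C_m)\leq k+e-j-1.
\eqno{(\ref{locconst.prop}.1)}
$$
Let $G_N$ be the restriction of $G$ to $p^{-1}(N)$. By (\ref{perv}.2),
$$
G_N\in \pD{k+e}\qtq{and} G|_{C_m}\in \pD{k}.
\eqno{(\ref{locconst.prop}.2)}
$$

Assume first that $e=1$, and let $t$ be a coordinate on $N$ at $m$.
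The complex $\phi_{t\circ p}G_N$ is in $\pD{k}$ and is supported on $\Sigma\cap C_m$, which has
dimension $\leq k-j$. By (\ref{perv}.1) it lies in degrees $\geq j$. Since $p$ is proper and
constant complexes have no vanishing cycles, $\phi_t(A|_N)$ also lies in degrees $\geq j$.
Thus the stalk of $\cH^i(A)$ at $m$ maps isomorphically to the nearby stalks.
So $\cH^i(A)$ is a local system outside the union $Z$ of the strata of codimension $\geq 2$.

Assume next that $e\geq 2$. Let $i_m:\{m\}\to N$ and $i_C:C_m\to p^{-1}(N)$ be the inclusions.
Cup product with the class of the point $m\in N$ gives maps
$$
\gamma: A_m[-2e]\to i_m^!(A|_N)\qtq{and} \gamma': G|_{C_m}[-2e]\to i_C^!G_N.
$$
The analogous map for a constant complex on $N$ is an isomorphism. So, by proper base change,
the cone of $\gamma$ is $R\Gamma(C_m,Q)$, where $Q$ is the cone of $\gamma'$.

The map $\gamma'$ is an isomorphism where $p$ is locally a stratified product, hence $Q$ is supported on
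$\Sigma\cap C_m$. By (\ref{locconst.prop}.2) we have $i_C^!G_N\in\pD{k+e}$ and
$G|_{C_m}[1-2e]\in \pD{k+2e-1}$, so $Q\in \pD{k+e}$. Now (\ref{locconst.prop}.1) and
(\ref{perv}.1) show that $Q$ lies in degrees $\geq j+1$. Therefore
$$
H^b\bigl(i_m^!(A|_N)\bigr)\cong H^{b-2e}(A_m)=0\qtq{for} b\leq i+1.
$$
The left side is the stalk of $\cH^b(i_S^!A)$ at $m$. As this holds for all strata of $Z$,
the local cohomology sheaves $\cH^b_Z(A)$ vanish for $b\leq i+1$.
Hence $\cH^i(A)$ is the direct image of its restriction to $M\setminus Z$.
Since $M$ is smooth and $Z$ has codimension $\geq 2$, this direct image is a local system. \qed

\begin{say}[Cohomology]\label{coh.say}
Let $\tilde M\to M$ be the universal cover and $\tilde C^0:=C^0_M\times_M\tilde M$.
The map $\tilde C^0\to \tilde M\times X^0$ is a map of submersions over $X^0$, and
by (\ref{main.thm}.1) it is $j$-connected on each fiber. By (\ref{subm.lem}.1),
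$$
H^i(\tilde M,A)=H^{i+1}\bigl(\tilde M\times X^0,\tilde C^0;L\bigr)=0\qtq{for} i<j.
$$
Suppose that $\cH^i(A)\neq 0$ for some $i<j$, and take the smallest such $i$.
By (\ref{locconst.prop}) this sheaf becomes constant on $\tilde M$. Then
$H^i(\tilde M,A)=H^0\bigl(\tilde M,\cH^i(A)\bigr)\neq 0$, a contradiction. Thus
$$
H^i(X^0,C^0_m;L)=0\qtq{for $i\leq j$, $m\in M^0$ and every $L$.}
$$
By (\ref{hur.lem}) this proves the theorem for $j=1$, and shows that $C_m^0$ is connected.
\end{say}

\begin{say}[The fundamental group]\label{pi1.say}
Let $j\geq 2$. By (\ref{hur.lem}) it remains to show that the kernel $K$ of
$\pi_1(C^0_m)\to\pi_1(X^0)$ is solvable. We may assume that $k\geq 1$.
By (\ref{subm.lem}.2), $\pi_1(\tilde C^0)\cong \pi_1(X^0)$.
So $K$ is also the kernel of $\pi_1(C^0_m)\to \pi_1(C^0_M)$.

Let $W\subset C^0_M$ be the preimage of $M^0$. Since $W\to M^0$ is a fiber bundle, the map
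$\pi_1(C^0_m)\to \pi_1(W)$ has abelian kernel, and its image $\Gamma$ is a normal subgroup.
The kernel $K'$ of $\pi_1(W)\to \pi_1(C^0_M)$ is normally generated by meridians around the
prime divisors $R\subset C^0_M\setminus W$. We claim that these meridians centralize $\Gamma$.
Granting this, $K'$ centralizes $\Gamma$, so $K'\cap \Gamma$ is abelian and $K$ is solvable.

Since $R\not\subset\Sigma$, the map $p$ is smooth at a general point of $R$. So $R$ dominates
a divisor $\Delta\subset M$. For general $m_0\in \Delta$ we have
$\dim(\Sigma\cap C_{m_0})\leq k-j\leq k-2$. Near $m_0$ embed $C_M$ in $M\times\p^\nu$, and
take a general linear subspace $\Lambda\subset \p^\nu$ of codimension $k-1$.
It misses $\Sigma\cap C_{m_0}$, is transversal to the strata of $C_{m_0}\setminus\Sigma$,
and meets $R\cap C_{m_0}$ at some point $z$.

By the isotopy lemma, the curves $B_m:=C^0_m\cap\Lambda$ form a trivial fiber bundle over a
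small ball around $m_0$. For general $m$ the map $B_m\to C^0_m$ is 1-connected, by the classical
theorem \cite[II.1.2]{GM}. Take a small disc transversal to $\Delta$ at $m_0$ whose boundary
passes through such an $m$. Over the boundary circle our bundle is $S^1\times B_m\subset W$,
and the circle $S^1\times\{z\}$ is a meridian of $R$. It commutes with the image of $\pi_1(B_m)$,
which is $\Gamma$. This proves the claim, and Theorem \ref{main.thm}. \qed
\end{say}

\subsection*{Proof of Theorem \ref{planes.thm}}{\ }

We allow equations of degree 1 and write $\delta_i:=\delta_i(X)$.
Note that $\delta_0=\dim X$ and $\delta_0>\delta_1>\cdots>\delta_k\geq 1$.

\begin{say}[Regular planes]\label{flags.say}
For a $k$-plane $\Pi\subset X$ with normal bundle $N$ there is an exact sequence
$$
0\to N\to \cO_\Pi(1)^{n-k}\to \textstyle{\bigoplus_a}\cO_\Pi(d_a)\to 0.
$$
So $\Pi$ is regular iff the map
$$
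H^0(\cO_\Pi)^{n-k}\to \textstyle{\bigoplus_a} H^0\bigl(\cO_\Pi(d_a-1)\bigr),
\eqno{(\ref{flags.say}.1)}
$$
given by the partial derivatives of the equations, is onto. In particular, linear subspaces of
regular planes are regular. The sequence also gives $H^i\bigl(N(-i)\bigr)=0$ for $i\geq 2$.
Thus if $\Pi$ is regular then $N$ is 0-regular, so it is globally generated and $H^1(N)=0$.
Hence the regular $k$-planes form a smooth open subscheme $M_k$ of the Fano scheme,
and the evaluation map $u$ of this family is smooth.

Let $\Lambda\subset X$ be an $(i-1)$-plane with coordinates $x_0,\dots,x_{i-1}$.
The $i$-planes of $X$ containing $\Lambda$ form a subscheme $Y(\Lambda)\subset \p^{n-i}$.
To get its equations, expand those of $X$ as polynomials in $x_0,\dots,x_{i-1}$ and take the
coefficients. There are $\sum_a\binom{d_a+i-1}{i}$ of them, and their Jacobian at an $i$-plane
$\Lambda'$ is the map (\ref{flags.say}.1) for $\Lambda'$. So $\Lambda'$ is regular iff
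$Y(\Lambda)$ is smooth of dimension $\delta_i$ at $[\Lambda']$.
Moreover $Y(\Lambda')$ is the scheme of lines on $Y(\Lambda)$ through $[\Lambda']$,
where $Y(\emptyset):=X$.

Let $\mathrm{Fl}_i$ be the scheme of flags $\Lambda_0\subset\cdots\subset \Lambda_i$ of regular planes.
By the Jacobian criterion, $\mathrm{Fl}_i\to \mathrm{Fl}_{i-1}$ is smooth.
On a smooth variety all lines through a general point are free \cite[II.3.11]{K96}.
By induction on $i\leq k$ we conclude that, for a general flag in $\mathrm{Fl}_{i-1}$,
the scheme $Y(\Lambda_{i-1})$ is a smooth complete intersection of dimension $\delta_i\geq 1$.
It is therefore nonempty and irreducible, and so are $\mathrm{Fl}_i$ and $M_i$.
\end{say}

\begin{say}[The cone of lines]\label{cone.say}
Let $x\in X$ be general. Then $Y:=Y(\{x\})\subset\p^{n-1}$ is a smooth complete intersection with
$\delta_{i-1}(Y)=\delta_i$. By (\ref{flags.say}), a general regular $k$-plane of $X$ is the cone,
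with general vertex $x$, over a general regular $(k-1)$-plane of $Y$.

Let $C\subset X$ be the cone over $Y$. Put $x=(1{:}0{:}\cdots{:}0)$ and write the equations of $X$ as
$\sum_{i=1}^{d_a} g_{a,i}\,x_0^{d_a-i}$. Then $C$ is defined in $X$ by the $g_{a,i}$ with $i<d_a$.
Their number is
$$
e:=\textstyle{\sum_a}(d_a-1)=\dim X-(\delta_1+1).
$$
The projection $\pi:C\setminus\{x\}\to Y$ is a line bundle, hence an affine morphism.
\end{say}

\begin{prop}\label{sheaf.prop}
Let $k\geq 0$ with $\delta_k\geq 1$, and let $\Pi\in M_k$ be general.
Then, for every $F\in \pD{\dim X}(X)$,
$$
H^i_c(X\setminus \Pi,F)=0\qtq{for} i\leq k.
$$
\end{prop}

Proof. We use induction on $k$. If $k=0$ then $\Pi$ is a point. By (\ref{perv}.1), $F$ lies in
degrees $\geq 0$ and $\cH^0(F)$ has no nonzero section supported on a proper closed subvariety.
Since $X$ is irreducible, a section that vanishes at $\Pi$ is zero, as required.

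Let $k\geq 1$ and write $\Pi$ as the cone over $\Pi'\subset Y$. The complement $X\setminus C$ is a
union of $e$ affine open sets. By (\ref{perv}.3),
$$
H^i_c(X\setminus C,F)=0\qtq{for} i\leq \delta_1+1,
$$
and $\delta_1+1>k$. By (\ref{perv}.2--3), both $F|_C$ and $F':=R\pi_!\bigl(F|_{C\setminus\{x\}}\bigr)$
are in $\pD{\delta_1+1}$. Thus $F'[1]\in \pD{\dim Y}(Y)$, and induction gives
$$
H^i_c(C\setminus \Pi,F)=H^{i-1}_c\bigl(Y\setminus \Pi',F'[1]\bigr)=0\qtq{for} i\leq k.
$$
The exact sequence for $X\setminus\Pi=(X\setminus C)\sqcup(C\setminus\Pi)$ completes the proof. \qed
\medskip

Now fix $\iota:X^0\to X$ and a Whitney stratification of $X$ with open stratum $X^0$.
Since $u$ is smooth, generic smoothness shows that a general $\Pi\in M_k$ is transversal to all strata.
Then $R\iota_*L$ commutes with restriction to $\Pi$, for every local system $L$ on $X^0$.
Applying (\ref{sheaf.prop}) to $F=R\iota_*L$ gives
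$$
H^i(X^0,\Pi\cap X^0;L)=0\qtq{for $i\leq k$ and every $L$.}
$$
By (\ref{hur.lem}), Theorem \ref{planes.thm} holds for $k=1$. For $k\geq 2$ it remains to show that
$\pi_1(\Pi\cap X^0)\to\pi_1(X^0)$ is injective.

\begin{say}[Injectivity on $\pi_1$]
Assume first that $k=2$. Take $x\in X^0$ general and set $C^0:=C\cap X^0$.

Consider the triples $(x,\ell,y)$ where $\ell$ is a free line and $x\neq y$ are points of $\ell$.
They form a variety that maps smoothly to $X$ by $y$. So, for general $x$, the smooth variety
$C\setminus\{x\}$ is transversal to all strata. Hence $C^0\to U\cap X^0$ is a homotopy
equivalence for a small tubular neighborhood $U$ of $C$.
After a Veronese embedding, $C$ is set-theoretically the intersection of $X$ with a linear subspace
of codimension $e$. By \cite[II.1.2]{GM}, which applies to small neighborhoods of arbitrary
linear subspaces, $U\cap X^0\to X^0$ is $(\dim X-e)$-connected. Since $\dim X-e\geq 3$,
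$$
\pi_1(C^0)\cong \pi_1(X^0).
$$

We compute $\pi_1(C^0)$ by the method of Zariski and van Kampen. Let $B$ be the blow-up of $C^0$ at $x$.
It is open in a $\p^1$-bundle over $Y$, and the exceptional divisor is a section $s$ of
$q:B\to Y$. Over some dense open $Y^0\subset Y$ the pair $(B,s)$ is a fiber bundle. Thus
$$
\pi_1\bigl(q^{-1}(Y^0)\bigr)=\Phi\rtimes\pi_1(Y^0),
$$
where $\Phi$ is the fundamental group of a fiber. The preimage in $B$ of a prime divisor of $Y$ is
irreducible and transversal to $s$, so it has a meridian that lies in $s$. Filling in these divisors
and then contracting $s$ to a point therefore kills exactly the normal closure of $\pi_1(Y^0)$.
So $\pi_1(C^0)$ is the largest quotient of $\Phi$ on which $\pi_1(Y^0)$ acts trivially.

Let $\Pi$ be the cone over a general free line $\ell\subset Y$. By the same computation,
$\pi_1(\Pi\cap X^0)$ is the largest quotient of $\Phi$ on which $\pi_1(\ell\cap Y^0)$ acts trivially.
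Since $\delta_1(Y)=\delta_2\geq 1$, the case $k=1$ of the theorem applies to $Y$, and
$\pi_1(\ell\cap Y^0)\to\pi_1(Y^0)$ is onto. Hence
$$
\pi_1(\Pi\cap X^0)\cong \pi_1(C^0)\cong \pi_1(X^0).
$$
The planes obtained in this way are dense in $M_2$, and the $\Pi\cap X^0$ form a fiber bundle
over a dense open subset of $M_2$. So the isomorphism holds for general $\Pi\in M_2$.

Finally let $k>2$. By (\ref{flags.say}), a general 2-plane $P$ in a general $\Pi\in M_k$ is
general in $M_2$. In the sequence
$$
\pi_1(P\cap X^0)\to \pi_1(\Pi\cap X^0)\to \pi_1(X^0)
$$
the first map is onto by the classical theorem, and the composite is bijective.
So the second map is injective. This completes the proof of Theorem \ref{planes.thm}. \qed
\end{say}

\subsection*{Other fields}{\ }

The cohomological part of Theorem \ref{planes.thm} has an analog over any algebraically closed field.
We use constructible \'etale sheaves of $\Z/l$-modules, where $l$ is a prime different from the characteristic.

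The estimates (\ref{perv}.1--3) hold in this setting \cite[\S 4.1]{BBD}. The proof of
(\ref{sheaf.prop}) used characteristic 0 only to see that the schemes $Y(\Lambda)$ attached to a
general flag are smooth of the expected dimension. For general $X$ this holds in every characteristic.
Indeed, if $\Lambda$ is fixed and $X\supset\Lambda$ is general, then the equations of $Y(\Lambda)$
are independent general forms.

So let $X$ be general with $\delta_k(X)\geq 1$, and let $L$ be a lisse sheaf on a dense open
$X^0\subset X$, possibly with wild ramification. Smooth base change for $u$ and generic base change
for $p$ \cite[1.9]{Del} show that $R\iota_*L$ commutes with restriction to a general regular $k$-plane $\Pi$.
Therefore
$$
H^i(X^0,L)\to H^i(\Pi\cap X^0,L)
$$
is bijective for $i<k$ and injective for $i=k$. The open set of admissible $\Pi$ now depends on $L$,
just as it depends on the chosen cover in the positive characteristic version of \cite{K14}.

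\end{document}
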